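\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Fun{\mathrm{Fun}}
\def\Vect{\mathrm{Vec}}
\def\cores{\mathrm{cor}}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\HI{\mathcal{H}}
\def\V{\mathcal{V}}
\def\OO{\mathcal{O}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\one{\mathbf{1}}
\def\ot{\otimes}
\def\wt{\widetilde}
\def\bs{\backslash}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\title{Stable 3-cocycles and liftings of fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a spherical fusion category in characteristic $p$ lifts to
characteristic zero if it has a $p$-group $P$ of invertible objects of nonzero
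index, and that the associators induced on $P$ by its liftings are exactly the
stable cohomology classes. As a consequence, for every odd prime $p$ and every
$\omega\in H^3(\ZZ/p,\CC^{\times})$ there is an $\omega$-twisted
Haagerup-Izumi category, as predicted by D. Evans and T. Gannon. We also lift
every finite dimensional involutory cosemisimple Hopf algebra whose group of
grouplike elements has index prime to $p$. The proofs rest on exhibiting the
Davydov-Yetter complex as a direct summand of a complex computing
$H^{\bullet}(P,k)$.
\end{abstract}

\section*{Introduction}

This paper deals with two existence problems for fusion categories. The first
one is to lift a fusion category $\C$ from characteristic $p$ to
characteristic zero. P. Etingof and S. Gelaki \cite{EG1} lifted the Hopf
algebras that are both semisimple and cosemisimple. In \cite[Section 9]{ENO}
this was extended to all $\C$ with $\dim\C\neq0$, and the case $\dim\C=0$ was
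left open. Those proofs use the vanishing of the cohomology that contains the
obstructions, and this vanishing fails already for vector spaces graded by
$\ZZ/p$.

The second problem is over $\CC$. M. Izumi \cite{Iz} generalized the fusion
rules of the Haagerup subfactor from $\ZZ/3$ to groups of odd order. In
\cite[Section 3.2]{EvG1}, D. Evans and T. Gannon found that the corresponding
modular data for $\ZZ/n$ can be twisted by any
$\omega\in H^3(\ZZ/n,\CC^{\times})$. This predicts fusion categories with
Izumi's fusion rules whose invertible objects have associator $\omega$. These
fusion rules have no nontrivial grading, so one cannot simply multiply a known
associator by $\omega$. For $\omega=1$ and all odd $n$, the categories were
constructed by T.-C. Huang \cite{Hu} and by T. Gannon, A. Schopieray and
H. Yadav \cite{GSY}. For $n=3$, V. Ostrik obtained the two twisted ones by
de-equivariantizing near-group categories (see \cite[Theorem 10.7]{Ev}).

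Our main result is Theorem \ref{main}. Let $\C$ be spherical, and let $P$ be a
$p$-group of invertible objects. We show that $\dim\C=|P|\,(\C:P)$ for a
natural index $(\C:P)$, so $\dim\C=0$ unless $P=1$. If $(\C:P)\neq0$, then $P$
behaves like a Sylow subgroup: $\C$ lifts, and one may prescribe as associator
on $P$ any class that is stable in the sense of H. Cartan and S. Eilenberg
\cite[Chapter XII]{CE}. Theorem \ref{hopf} is a version for Hopf algebras,
whose case $P=1$ is the existence of the lifting in \cite{EG1}. The freedom in
the choice of the lifting gives a way of twisting a complex fusion category:
reduce it modulo $p$, in the sense of \cite{EG2}, and lift it back with another
associator. In this way we solve the second problem for every odd prime $n$ and
every $\omega$ (Corollary \ref{primes}).

The method is to compare the obstructions for $\C$ with those for $P$.
Ocneanu rigidity is proved by averaging partial traces over all simple objects
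(see \cite[Section 7]{ENO}). We average over the $P$-orbits of simple objects,
and obtain a transfer map in place of a contracting homotopy (Theorem
\ref{transfer}).

We do not treat the lifting problem for arbitrary $\C$. For composite $n$ we
obtain only a conditional statement (Theorem \ref{twist}), and we prove nothing
about unitarity or modular data. Near-group categories are now known to exist
for all $\ZZ/a\times\ZZ/b$ \cite{RW}, and their de-equivariantizations are
studied in \cite{SWY}. This offers a second road to twisted Haagerup-Izumi
categories, following Ostrik. We do not use it, and we do not claim that it
leads to different categories.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $\C$
is a spherical fusion category over $k$, and $I$ is the set of isomorphism
classes of its simple objects. The dimension of $X$ is $d(X)$; it is nonzero
for $X\in I$. We fix a $p$-subgroup $P\subseteq I$ of the group of invertible
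objects. Our reference for tensor categories is \cite{EGNO}, and associativity
constraints are omitted from formulas.

\section{Transfer maps}

In this section we define the index of $P$, and then we embed the
Davydov-Yetter cohomology of $\C$ in the cohomology of $P$. Note that $d(g)=1$
for $g\in P$, because $k^{\times}$ has no $p$-torsion.

\begin{lem}\label{free}
The action of $P$ on $I$ by left multiplication is free.
\end{lem}
\begin{proof}
For $g$ in the stabilizer of $X$, choose isomorphisms $t:X\to g\ot X$ and
$s:X^*\ot g\to X^*$. The automorphism $u_g=(s\ot\id_X)(\id_{X^*}\ot t)$ of
$X^*\ot X$ is well defined up to a scalar, $u_1$ is a scalar, and $u_gu_h$ is
proportional to $u_{hg}$. So $u_g^{|P|}$ is a scalar, and $u_g-\lambda$ is
nilpotent for some $\lambda\in k^{\times}$. Nilpotent endomorphisms have trace
zero, hence the trace of $u_g$ is $\lambda d(X)^2\neq0$. On the other hand, the
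right partial trace of $t$ is a morphism $\one\to g$. If $g\neq1$ it vanishes,
and so does the trace of $u_g$.
\end{proof}

\begin{defi}
The {\bf index} of $P$ in $\C$ is
\[(\C:P)=\sum_{X\in P\bs I}d(X)^2\in k.\]
\end{defi}

For $X\in I$, let $Q_X$ be the subgroup of those $h\in P$ such that $X\ot h$
belongs to the orbit $PX$. By Lemma \ref{free}, the condition
$X\ot h\cong\varphi_X(h)\ot X$ defines a homomorphism $\varphi_X:Q_X\to P$.

\begin{defi}
Let $M$ be an abelian group with trivial action. A class $x\in H^n(P,M)$ is
{\bf stable} if $\varphi_X^*x=x|_{Q_X}$ for all $X\in I$.
\end{defi}

Let $F:\C\to\D$ be a pivotal tensor functor to a spherical fusion category. We
will need only the identity functor and a fiber functor. The Davydov-Yetter
complex \cite{Da,Ye} has as $C^n(F)$ the space of natural endomorphisms
$f_{Y_1,\dots,Y_n}$ of $F(Y_1)\ot\dots\ot F(Y_n)$. Leaving $F$ and its tensor
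structure out of the notation, the differential is
\[
(\partial f)_{Y_1,\dots,Y_{n+1}}=\id_{Y_1}\ot f_{Y_2,\dots,Y_{n+1}}
+\sum_{i=1}^n(-1)^if_{Y_1,\dots,Y_i\ot Y_{i+1},\dots,Y_{n+1}}
+(-1)^{n+1}f_{Y_1,\dots,Y_n}\ot\id_{Y_{n+1}}.
\]
Its cohomology is denoted by $H^{\bullet}(F)$, or by $H^{\bullet}(\C)$ if
$F=\id$. When all the $Y_i$ are in $P$, $f_{Y_1,\dots,Y_n}$ is a scalar. This
defines a chain map $r$ from $C^{\bullet}(F)$ to the standard complex
$C^{\bullet}(P,k)$.

\begin{teo}\label{transfer}
Suppose that $(\C:P)\neq0$.
\begin{enumerate}
\item The map $r:H^n(F)\to H^n(P,k)$ is injective for all $n$.
\item For $F=\id$, the operator
\[\pi=\sum_{X\in P\bs I/P}\frac{d(X)^2}{(\C:P)}\;\cores_{Q_X}^P\circ\varphi_X^*\]
is a projection of $H^n(P,k)$ onto the image of $r$. It fixes every stable
class.
\end{enumerate}
\end{teo}
\begin{proof}
We first build an injective resolution of the trivial $kP$-module. Put
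$E^n=C^{n+1}(F)$, write its elements as $f_{X;Y_1,\dots,Y_n}$, and define
\[
(\partial'f)_{X;Y_1,\dots,Y_{n+1}}=f_{X\ot Y_1;Y_2,\dots,Y_{n+1}}
+\sum_{i=1}^n(-1)^if_{X;Y_1,\dots,Y_i\ot Y_{i+1},\dots,Y_{n+1}}
+(-1)^{n+1}f_{X;Y_1,\dots,Y_n}\ot\id_{Y_{n+1}}.
\]
The map $(sf)_{X;Y_1,\dots,Y_{n-1}}=f_{\one;X,Y_1,\dots,Y_{n-1}}$ satisfies
$s\partial'+\partial's=\id$ in positive degrees. A $0$-cocycle satisfies
$f_Y=f_{\one}\ot\id_Y$. So $E^{\bullet}$ is a resolution of $k$.

For $g\in P$ the functor $F(g)\ot-$ is an equivalence, so there is a unique
$f^g\in E^n$ such that
\[f_{g\ot X;Y_1,\dots,Y_n}=\id_g\ot f^g_{X;Y_1,\dots,Y_n}.\]
By naturality $f^g$ depends only on the isomorphism class of $g$. This is a
right action of $P$, it commutes with $\partial'$, and it is trivial on
$k\subseteq E^0$. The space $E^n$ is a direct sum of components indexed by
$X\in I$, and by Lemma \ref{free} they are permuted freely. Hence $E^n$ is a
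free, and so injective, $kP$-module.

Restricting all the variables to $P$ gives an equivariant chain map from
$E^{\bullet}$ to $\Fun(P\times P^{\bullet},k)$, which is another injective
resolution of $k$. On invariants we get a quasi-isomorphism
\[q:(E^{\bullet})^P\to C^{\bullet}(P,k),\qquad
q(f)(h_1,\dots,h_n)=f_{\one;h_1,\dots,h_n}.\]
Next, let $\tr_X:\End(X\ot Z)\to\End(Z)$ be the left partial trace in $\D$.
Define $j:C^{\bullet}(F)\to(E^{\bullet})^P$ and
$\tau:(E^{\bullet})^P\to C^{\bullet}(F)$ by
\[
j(f)_{X;Y_1,\dots,Y_n}=\id_X\ot f_{Y_1,\dots,Y_n},\qquad
\tau(f)_{Y_1,\dots,Y_n}=\frac1{(\C:P)}\sum_{X\in P\bs I}
d(X)\,\tr_X(f_{X;Y_1,\dots,Y_n}).
\]
The terms of the sum do not depend on the representatives, since $f$ is
invariant and $d(g)=1$. The map $j$ is a chain map, $qj=r$ and $\tau j=\id$.
So part 1 will follow once we know that $\tau$ is a chain map. For this we use
the usual handle slide identity, in the following form.

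\begin{lem}\label{slide}
Let $W\in I$, $Y\in\C$, $Z\in\D$ and $a\in\End(W\ot Z)$. For $X\in I$ choose
bases $u_i$ of $\Hom_{\C}(W,X\ot Y)$ and $v_i$ of $\Hom_{\C}(X\ot Y,W)$ with
$v_iu_l=\delta_{il}\,\id_W$, and put
$a^X=\sum_i(u_i\ot\id_Z)\,a\,(v_i\ot\id_Z)$. Then
\[\sum_{X\in I}d(X)\,\tr_X(a^X)=d(W)\;\id_Y\ot\tr_W(a).\]
\end{lem}
\noindent{\em Proof of the Lemma:} Let $\wt u_i:W\ot Y^*\to X$ and
$\wt v_i:X\to W\ot Y^*$ correspond to $u_i$ and $v_i$ by duality. The trace of
$\wt u_l\wt v_i$ is that of $u_lv_i$, namely $\delta_{il}d(W)$. Therefore
$\wt u_l\wt v_i=\delta_{il}\,d(W)d(X)^{-1}\id_X$, and by semisimplicity
\[\sum_{X,i}d(X)\,\wt v_i\wt u_i=d(W)\,\id_{W\ot Y^*}.\]
Let $e:Y^*\ot Y\to\one$ and $c:\one\to Y^*\ot Y$ be the duality morphisms, and
put $b=(\id_W\ot c\ot\id_Z)\,a\,(\id_W\ot e\ot\id_Z)$. Then
$a^X=\sum_i(\wt u_i\ot\id)\,b\,(\wt v_i\ot\id)$. Since partial traces are
cyclic, the left hand side of the statement equals
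\[d(W)\,\tr_{W\ot Y^*}(b)=d(W)\,\tr_{Y^*}(ce)\ot\tr_W(a).\]
Finally $\tr_{Y^*}(ce)=\id_Y$, by the duality axioms and because $F$ is
pivotal. This proves the Lemma.

\medskip
The partial trace commutes with every term of the differential except possibly
the first one. To treat that term, take $f\in(E^n)^P$ and use the notation of
the Lemma with $Y=Y_1$. Put
\[\gamma(X,W)=d(X)\,\tr_X\big((f_{W;Y_2,\dots,Y_{n+1}})^X\big).\]
By naturality,
$d(X)\tr_X(f_{X\ot Y_1;Y_2,\dots,Y_{n+1}})=\sum_{W\in I}\gamma(X,W)$. By
invariance, $\gamma(gX,gW)=\gamma(X,W)$ for $g\in P$. As the action is free, we
may sum over the orbits of $I\times I$ in two ways:
\[
\sum_{X\in P\bs I}\ \sum_{W\in I}\gamma(X,W)=
\sum_{W\in P\bs I}\ \sum_{X\in I}\gamma(X,W)=
\sum_{W\in P\bs I}d(W)\;\id_{Y_1}\ot\tr_W(f_{W;Y_2,\dots,Y_{n+1}}).
\]
This gives $\tau\partial'=\partial\tau$, and part 1 is proved.

Now let $F=\id$. On cohomology, $r\tau q^{-1}$ is a projection onto the image
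of $r$, and we have to identify it with $\pi$. Let $f\in(E^n)^P$ be a cocycle
and $x$ the class of $q(f)$. For $X\in I$ and $h_i\in P$, the endomorphism
$f_{X;h_1,\dots,h_n}$ is a scalar. These scalars form a cocycle of $P$ with
values in $\Fun(P\bs I,k)$, where $P$ acts by right translations. Shapiro's
lemma gives
\[H^n(P,\Fun(P\bs I,k))\cong\bigoplus_{X\in P\bs I/P}H^n(Q_X,k),\]
and we claim that the component of our cocycle at $X$ is $\varphi_X^*x$.
Indeed, $\Fun(PX\times Q_X^{\bullet},k)$ is a complex of free $kP$-modules under
$\partial'$, with invariants $C^{\bullet}(Q_X,k)$. It receives two equivariant
chain maps from $E^{\bullet}$. They send $f$ to the functions whose values at
$(gX;h_1,\dots,h_n)$ are
\[f_{g\ot X;h_1,\dots,h_n}\qquad\mbox{and}\qquad
f_{g;\varphi_X(h_1),\dots,\varphi_X(h_n)}.\]
The two maps agree on $k$, the source is a resolution and the target consists
of injectives. So they are equivariantly homotopic, which proves the claim.

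We have
\[(r\tau f)(h_1,\dots,h_n)=\frac1{(\C:P)}\sum_{X\in P\bs I}d(X)^2f_{X;h_1,\dots,h_n}.\]
The function $d$ is constant on double cosets, and under Shapiro's isomorphism
the sum over an orbit is the corestriction \cite[III.9]{Br}. Hence
$r\tau q^{-1}=\pi$. If $x$ is stable then
$\cores_{Q_X}^P\varphi_X^*x=[P:Q_X]\,x$, and $\pi x=x$ because
\begin{equation}\label{sum}
\sum_{X\in P\bs I/P}\frac{d(X)^2}{(\C:P)}\,[P:Q_X]=1.
\end{equation}
\end{proof}

\section{Liftings}

Here we determine which associators on $P$ are induced by liftings of $\C$,
and afterwards we lift a fiber functor together with the category.

Let $R$ be a local ring with residue field $k$, either artinian or a complete
discrete valuation ring. A {\bf lifting} of $\C$ to $R$ is an $R$-linear
monoidal category with reduction $\C$, whose objects are finite direct sums of
objects $X\in I$, with $\End(X)=R$ and $\Hom(X,Y)=0$ for $X\neq Y$. In terms of
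bases, it is a solution over $R$ of the pentagon equations that reduces to the
one defining $\C$. The unit needs no separate attention
\cite[Definition 2.1.1]{EGNO}. A lifting is rigid: if one lifts the duality
morphisms of a simple object, the two composites in the duality axioms are
invertible, and after rescaling one of them is the identity, which makes the
other one an invertible idempotent. So, over a discrete valuation ring, the
geometric generic fiber is a fusion category with the same Grothendieck ring as
$\C$.

We recall the obstruction theory (see \cite{Da}, \cite{Ye} and
\cite[Section 9]{ENO}). Let $R'\to R$ be a surjection of artinian rings with
kernel $k\epsilon$, and take a lifting to $R$. If its associator is lifted
arbitrarily to $R'$, the two sides of the pentagon differ by a factor
$1+\epsilon o$, where $o$ is a Davydov-Yetter $4$-cocycle. Multiplying the
associator by $1+\epsilon z$ changes $o$ by $\pm\partial z$. So the lifting
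extends to $R'$ if and only if $[o]=0$ in $H^4(\C)$, and an extension can be
modified by any $3$-cocycle $z$. In the same way, the obstruction to extending
a tensor functor $F$ lies in $H^3(F)$, and the obstruction to extending a
monoidal isomorphism of functors lies in $H^2(F)$. These cocycles are
compatible with restriction of the variables to $P$.

Given a lifting $\wt\C$ to $R$, choose isomorphisms $\mu_{g,h}:g\ot h\to gh$
for $g,h\in P$. The equation
\[\mu_{gh,l}(\mu_{g,h}\ot\id)=\omega(g,h,l)\,\mu_{g,hl}(\id\ot\mu_{h,l})\]
defines a $3$-cocycle, whose class we call $\omega(\wt\C)\in H^3(P,R^{\times})$.

\begin{lem}\label{stable}
The class $\omega(\wt\C)$ is stable. Moreover, every class in the image of
$r:H^3(\C)\to H^3(P,k)$ is stable.
\end{lem}
\begin{proof}
Fix $X\in I$, write $\varphi=\varphi_X$, and choose isomorphisms
$u_h:X\ot h\to\varphi(h)\ot X$ for $h\in Q_X$. Define
$\psi(h,l)\in R^{\times}$ by
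\begin{equation}\label{psi}
u_{hl}(\id_X\ot\mu_{h,l})=
\psi(h,l)\,(\mu_{\varphi(h),\varphi(l)}\ot\id_X)(\id\ot u_l)(u_h\ot\id).
\end{equation}
Applying this to the two ways of multiplying three elements $h,l,m$ we find
\[\omega(h,l,m)\,\psi(h,lm)\,\psi(l,m)=
\omega(\varphi(h),\varphi(l),\varphi(m))\,\psi(hl,m)\,\psi(h,l),\]
that is,
\begin{equation}\label{dpsi}
\varphi^*\omega=\omega|_{Q_X}\cdot\partial\psi.
\end{equation}
For the second assertion, a $3$-cocycle $z$ defines a lifting to
$R=k[\epsilon]/(\epsilon^2)$ with class $1\pm\epsilon\,r[z]$, and
$1+k\epsilon$ is a direct factor of $R^{\times}$.
\end{proof}

\begin{teo}\label{main}
Suppose that $(\C:P)\neq0$. Let $\OO$ be a complete discrete valuation ring of
characteristic zero with residue field $k$. A class
$\omega\in H^3(P,\OO^{\times})$ is of the form $\omega(\wt\C)$, for a lifting
$\wt\C$ to $\OO$, if and only if it is stable. In particular, $\C$ lifts to the
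ring of Witt vectors $W(k)$.
\end{teo}
\begin{proof}
The condition is necessary by Lemma \ref{stable}. For the converse we need a
version of $\pi$ with integer coefficients. Choose an $\FF_p$-linear map
$\ell:k\to\FF_p$ with $\ell(1)=1$, and integers $a_X$ reducing to
$\ell\big(d(X)^2/(\C:P)\big)$. The operator
\[\Pi=\sum_{X\in P\bs I/P}a_X\;\cores_{Q_X}^P\circ\varphi_X^*\]
acts on $H^3(P,M)$, naturally in the abelian group $M$. It has two properties.
\begin{enumerate}
\item[(a)] It fixes every stable class that is killed by $p$. Indeed, it
multiplies a stable class by $\sum a_X[P:Q_X]$, and this is $1$ modulo $p$ by
(\ref{sum}).
\item[(b)] It maps $H^3(P,k)$ into the image of $r$. By linearity it is enough
to consider $y\in H^3(P,\FF_p)$. The class $\pi y$ is in the image of $r$, so
it is stable by Lemma \ref{stable}. Then $\Pi y=\ell_*(\pi y)$ is stable too,
and it is in the image of $r$ by Theorem \ref{transfer}.
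\end{enumerate}

Let $\omega$ be stable, $\varpi$ a uniformizer, $R_m=\OO/(\varpi^m)$, and
$\omega_m$ the image of $\omega$ in $H^3(P,R_m^{\times})$. We construct
liftings $\C_m$ to $R_m$, each one extending the previous one, with
$\omega(\C_m)=\omega_m$. We may start with $\C_1=\C$, since
$H^3(P,k^{\times})=0$.

Suppose that $\C_m$ is given, and let $[o]\in H^4(\C)$ be the obstruction to
extending it. The associator of $\C_m$ on $P$ is the reduction of a cocycle
with values in $\OO^{\times}$, times a coboundary. So it lifts to a cocycle
over $R_{m+1}$, which means that $r[o]=0$. By Theorem \ref{transfer} we get
$[o]=0$. Let $\C'$ be an extension of $\C_m$ to $R_{m+1}$, and consider the
exact sequence
\[0\to k\stackrel{i}{\longrightarrow}R_{m+1}^{\times}\to R_m^{\times}\to1,
\qquad i(a)=1+a\varpi^m.\]
The class $\omega_{m+1}\cdot\omega(\C')^{-1}$ is trivial over $R_m$, so it
equals $i_*x$ for some $x\in H^3(P,k)$. It is stable and killed by $p$, hence
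$i_*x=\Pi i_*x=i_*\Pi x$ by (a). By (b), $\Pi x=r[z]$ for a Davydov-Yetter
$3$-cocycle $z$. Modifying $\C'$ by $\pm z$ we obtain $\C_{m+1}$.

Let $\wt\C$ be the limit of the $\C_m$. For every $m$, the class
$\omega\cdot\omega(\wt\C)^{-1}$ comes from $H^3(P,1+\varpi^m\OO)$. For large
$m$, the inclusion of $1+\varpi^m\OO$ in $\OO^{\times}$ is the $|P|$-th power
of the homomorphism $u\mapsto\exp(|P|^{-1}\log u)$, so it induces the trivial
map on $H^3(P,-)$. Therefore $\omega(\wt\C)=\omega$. The last assertion is the
case $\OO=W(k)$, $\omega=1$.
\end{proof}

For a Hopf algebra $H$ we denote by $G(H)$ its group of grouplike elements.

\begin{teo}\label{hopf}
Let $H$ be a finite dimensional cosemisimple Hopf algebra over $k$ with
$S^2=\id$. If $p$ does not divide $\dim H/|G(H)|$, then $H$ is the reduction of
a Hopf algebra over $W(k)$ which is free as a module.
\end{teo}
\begin{proof}
Let $\C$ be the category of finite dimensional $H$-comodules and
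$F:\C\to\Vect$ the forgetful functor. Since $S^2=\id$, $\C$ is spherical and
$F$ is pivotal. In particular $d(X)=\dim F(X)$ in $k$, so $\dim F(X)$ is prime
to $p$ for $X\in I$. Let $P$ be a Sylow $p$-subgroup of $G(H)$. By Lemma
\ref{free}, $(\C:P)=\dim H/|P|$, which is nonzero in $k$.

Put $R_m=W(k)/(p^m)$, $\epsilon=p^m$, and suppose that $(\C,F)$ has been lifted
to $(\C_m,F_m)$ over $R_m$. Choose generators $e_g$ of $F_m(g)$, and normalize
$\mu$ by $F_m(\mu_{g,h})(e_g\ot e_h)=e_{gh}$. The associated $3$-cocycle is
then $1$. As in the previous proof, $\C_m$ extends to some $\C'$ over
$R_{m+1}$. After lifting the $\mu_{g,h}$, the cocycle of $\C'$ has the form
$1+\epsilon x$, with $x$ a $3$-cocycle with values in $k$.

We claim that $[x]\in H^3(P,k)$ is stable. Fix $X\in I$ and take $u_h$ and
$\psi$ in $\C'$, as in Lemma \ref{stable}. Define automorphisms $T_h$ of
$F_m(X)$ by $F_m(u_h)(v\ot e_h)=e_{\varphi_X(h)}\ot T_hv$. Equation (\ref{psi})
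gives $T_{hl}=\psi(h,l)T_lT_h$ over $R_m$. Taking determinants, the class of
$\psi$ in $H^2(Q_X,R_m^{\times})$ is killed by $\dim F(X)$. It is also killed
by $|Q_X|$, so it is trivial. We may thus rescale the $u_h$ so that
$\psi=1+\epsilon y$. Now (\ref{dpsi}) reads
$\varphi_X^*x=x|_{Q_X}+\partial y$, and the claim follows.

By Theorem \ref{transfer}, $[x]$ comes from $H^3(\C)$, so we can modify $\C'$
to get $[x]=0$. The obstruction in $H^3(F)$ to extending $F_m$ to $\C'$
restricts to $\pm[x]$. It vanishes by part 1 of Theorem \ref{transfer}, applied
to $F$. In the limit we obtain a pair $(\wt\C,\wt F)$ over $W(k)$. By
reconstruction, $\bigoplus_{X\in I}\wt F(X)^*\ot\wt F(X)$ is a bialgebra with
reduction $H$. Its identity map is convolution invertible modulo $p$, hence
convolution invertible, so it is a Hopf algebra.
\end{proof}

\section{Haagerup-Izumi categories}

We now use Theorem \ref{main} to produce complex fusion categories. Let
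$n\geq3$ be odd. The Haagerup-Izumi fusion rules have simple objects $\alpha_g$
and $\rho_g$, for $g\in\ZZ/n$, and products
\[\alpha_g\alpha_h=\alpha_{g+h},\qquad
\alpha_g\rho_h=\rho_{g+h}=\rho_h\alpha_{-g},\qquad
\rho_g\rho_h=\alpha_{g-h}+\sum_l\rho_l.\]
In any pivotal category with these rules the $\alpha_g$ have dimension $1$, and
the $\rho_g$ are self-dual with dimension a root of $t^2=nt+1$. So such a
category is spherical.

\begin{defi}
Let $\omega\in H^3(\ZZ/n,\CC^{\times})$. An {\bf $\omega$-twisted
Haagerup-Izumi category} is a complex fusion category with these fusion rules
in which the $\alpha_g$ generate $\Vect_{\ZZ/n}^{\omega}$.
\end{defi}

We will use the following known facts. The polynomial equations of Izumi
\cite{Iz}, in the form given by Evans and Gannon \cite{EvG2}, have a solution
of Q-system type for every odd $n$ (see \cite[Theorem A]{GSY} and
\cite[Theorem 2.1]{Hu}). It consists of a root $d$ of $t^2=nt+1$ and a complex
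matrix $(A_{g,h})_{g,h\in\ZZ/n}$ which satisfies, among other relations,
\begin{align}
A_{g,0}=A_{0,g}=A_{g,g}&=\delta_{g,0}-(d-1)^{-1},\label{border}\\
\sum_gA_{m+g,h}A_{h,g}&=\delta_{m,0}-d^{-1}\delta_{h,0},\label{quadratic}\\
\sum_mA_{m,g+h}A_{g,m+a}A_{h,m+b}&=
A_{g+b,a}A_{h+a,b}-d^{-1}\delta_{g,0}\delta_{h,0}.\label{cubic}
\end{align}
The construction of \cite[Theorems 1 and 2]{EvG2} turns this solution into a
spherical Haagerup-Izumi category $\HI_n$ with $\omega=1$. In the bases given
by that construction, the associativity matrices of $\HI_n$ and their inverses
have entries in the ring $\ZZ[d^{\pm1/2},A_{g,h}]$. Note that $d$ is an
algebraic unit.

\begin{teo}\label{twist}
Let $p$ be a prime dividing $n$. Suppose that all the $A_{g,h}$ lie in a
valuation ring $\V$ of $\CC$ with residue characteristic $p$. Then, for every
$\omega\in H^3(\ZZ/n,\CC^{\times})$ of $p$-power order, there is a spherical
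$\omega$-twisted Haagerup-Izumi category with positive dimensions.
\end{teo}
\begin{proof}
The residue field $k$ of $\V$ is algebraically closed. The associativity
matrices of $\HI_n$ are invertible over $\V$, so they reduce to a semisimple
monoidal category $\C$ over $k$. For a simple object $X$, the basis vectors of
the spaces of morphisms between $\one$ and $X\ot X^*$ or $X^*\ot X$ give two
composites $X\to X$ as in the axioms for a left and a right dual. They are
elements of $\V$ whose product is the unit $\dim(X)^{-2}$, so both are units.
It follows that the duality and the spherical structure are defined over $\V$.
Hence $\C$ is a spherical fusion category.

Let $P\cong\ZZ/q$ be the Sylow $p$-subgroup of $\ZZ/n$. As $n=0$ in $k$, we
have $d(X)^2=1$ for all $X\in I$, and $(\C:P)=2n/q\neq0$. Moreover $Q_X=P$ for
all $X$. The map $\varphi_X$ is the identity for $X=\alpha_g$ and the inversion
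for $X=\rho_g$. With trivial coefficients $M$, the inversion of the cyclic
group $P$ acts by $-1$ on $H^2(P,M)$ and by $(-1)^2=1$ on $H^3(P,M)$. This has
two consequences. All classes of degree $3$ are stable. Also $\pi=0$ in degree
$2$, so $H^2(\C)=0$ by Theorem \ref{transfer}.

Let $\OO=W(k)[\zeta]$, with $\zeta$ a primitive $q$-th root of unity. For
$s\in\ZZ/q$ consider the cocycle
\[\omega_s(a,b,c)=\zeta^{\,sa\lfloor(b+c)/q\rfloor},\qquad0\leq a,b,c<q.\]
By Theorem \ref{main} there is a lifting $\wt\C$ to $\OO$ whose associator on
$P$ is $\omega_s$, in suitable bases. On the $p'$-part of $\ZZ/n$ its class is
trivial, because it is so in $\C$ and the principal units of $\OO$ are uniquely
divisible by integers prime to $p$. We choose the bases so that the associator
is $1$ there. Since $H^2(\C)=0$, the monoidal isomorphism between the identity
and the double dual functor lifts to $\wt\C$. So the generic fiber is
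spherical. Let $\wt d$ be the dimension of $\rho_0$ in it.

This generic fiber is defined, together with its spherical structure, over a
finitely generated field $K\supseteq\QQ(\zeta,\wt d)$. The prime $p$ is totally
ramified in $\QQ(\zeta)$ and unramified in the quadratic field
$\QQ(\wt d)=\QQ(\sqrt{n^2+4})$, so these two fields are linearly disjoint.
Hence $K$ has an embedding in $\CC$ that sends $\zeta$ to $e^{2\pi i/q}$ and
$\wt d$ to the positive root of $t^2=nt+1$. Under it, the $\omega_s$ represent
all the classes in $H^3(P,\CC^{\times})$, which is the $p$-primary part of
$H^3(\ZZ/n,\CC^{\times})$.
\end{proof}

When $n$ is prime, the integrality hypothesis can be checked with the
uncertainty principle for $\ZZ/p$. The argument is modelled on U. Haagerup's
proof that there are finitely many cyclic $p$-roots \cite{Ha}, and the bound on
multiplicities in characteristic $p$ is the one used in \cite{Fr}.

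\begin{coro}\label{primes}
For every odd prime $p$ and every $\omega\in H^3(\ZZ/p,\CC^{\times})$ there is
a spherical $\omega$-twisted Haagerup-Izumi category with positive dimensions.
For a given $p$, all these categories come from liftings of a single fusion
category in characteristic $p$.
\end{coro}
\begin{proof}
Let $n=p$. There is a ring homomorphism $\ZZ[d]\to\FF_p$ with $d\mapsto-1$. By
Chevalley's extension theorem it extends to a place of $\CC$, with valuation
ring $\V$ and valuation $\nu$. Both $d$ and $d-1$ are units of $\V$. By Theorem
\ref{twist} and its proof, it is enough to see that $A_{g,h}\in\V$. For $h=0$
this is (\ref{border}), so fix $h\neq0$.

Put $g=b=0$ in (\ref{cubic}) and use (\ref{border}) and (\ref{quadratic}). We
get
\[A_{-a,h}A_{h,-a}=(d-1)^{-1}+A_{0,a}A_{h+a,0}.\]
So $A_{g,h}A_{h,g}$ equals $d(d-1)^{-2}$ if $g\neq0,h$, and $(d-1)^{-2}$
otherwise. In all cases $\nu(A_{h,g})=-\nu(A_{g,h})$. Equation
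(\ref{quadratic}) says that the elements
\[u=\sum_gA_{g,h}z^g,\qquad v=\sum_gA_{h,g}z^{-g}\]
of $\CC[z]/(z^p-1)$ satisfy $uv=1$.

Suppose that the function $g\mapsto\nu(A_{g,h})$ is not constant. Say that it
attains its minimum $s$ times and its maximum $s'$ times, so that $s+s'\leq p$.
Divide each of $u$ and $v$ by a coefficient of minimal valuation. The product
of these two coefficients has negative valuation. So the reductions $\bar u$
and $\bar v$, which have $s$ and $s'$ nonzero terms, satisfy $\bar u\bar v=0$
in $k[z]/(z-1)^p$.

A polynomial $\sum_{i=1}^sc_iz^{g_i}$ over $k$, with nonzero $c_i$ and distinct
exponents $0\leq g_i<p$, is not divisible by $(z-1)^s$. Otherwise, applying
powers of $z\,\frac{d}{dz}$, we would have $\sum_ic_ig_i^j=0$ for $0\leq j<s$,
and the Vandermonde determinant would vanish. Therefore the product of the
polynomials representing $\bar u$ and $\bar v$ vanishes at $z=1$ to order at
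most $s+s'-2<p$, a contradiction. We conclude that
$\nu(A_{g,h})=\nu(A_{0,h})=0$ for all $g$.
\end{proof}

\end{document}
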